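\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\sV}{\mathsf V}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}

\title[Meromorphic Hitchin and Calabi-Yau systems]{Meromorphic Hitchin and Calabi-Yau integrable systems via the Gysin sequence}
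\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee and Lee identified the moduli space of unordered diagonally framed meromorphic Higgs bundles of type A, as a semi-polarized integrable system, with the intermediate Jacobian fibration of a family of quasi-projective Calabi-Yau threefolds. We give a short proof of their theorem. The Gysin sequence of one divisor identifies the third homology of the threefold with the Prym lattice of the spectral curve, and Stokes' theorem matches the periods. No Slodowy slices, cameral covers or deformation complexes are needed. We also find the exact condition on the determinant under which the isomorphism is global over the base.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Introduction}
Diaconescu, Donagi and Pantev \cite{DDP} realized Hitchin systems \cite{Hi} of type ADE as families of intermediate Jacobians of non-compact Calabi-Yau threefolds. Lee and Lee \cite{LL} extended this \emph{DDP correspondence}, in type A, to Higgs fields with simple poles. The fibers on both sides are then semi-abelian varieties, and both families are semi-polarized integrable systems in the sense of Kontsevich and Soibelman \cite{KS}.

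The proof in \cite{LL} follows the Lie-theoretic method of \cite{DDP,Be}. It rebuilds the threefolds from a Slodowy slice, computes their cohomology by a Leray spectral sequence, and translates the answer first to the cameral curve and then to the spectral curve. The Seiberg-Witten differentials are compared on a simultaneous resolution. In this paper we pass from the threefold to the spectral curve directly.

\subsection{Main results}
Let $\Sigma$ be a curve with a reduced divisor $D$, and let $\Sigma^\circ=\Sigma\setminus D$. A point $b$ of the Hitchin base gives a polynomial $P_b(s)$, a spectral curve $C_b=\{P_b=0\}$ and a threefold $X_b$, whose equation over $\Sigma^\circ$ is $xy=P_b(s)$. Let $\cJ(\cX^{ur}/B^{ur})$ be the intermediate Jacobian fibration of these threefolds. Let $\cM^\Delta_\xi(n,D)^{ur}$ be the moduli space of traceless unordered diagonally framed Higgs bundles of rank $n$ and determinant $\xi$. Put $\xi_0=K_\Sigma(D)^{-n(n-1)/2}$.

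\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
If $\xi=\xi_0$, or more generally $\deg\xi\equiv\deg\xi_0\pmod n$, then
\[
\cJ(\cX^{ur}/B^{ur})\;\cong\;\cM^\Delta_\xi(n,D)^{ur}
\]
as smooth semi-polarized integrable systems over $B^{ur}$. For every $\xi$, the two systems are isomorphic locally on $B^{ur}$.
\end{theorem}

This is the main theorem of \cite{LL}, with the determinant made explicit. The proof in \cite{LL} identifies the Hitchin fiber with a Prym variety of degree zero line bundles on $C_b$. This amounts to taking $\xi=\xi_0$, a case that Theorem \ref{thm:intro} covers for all $n$ and $d=\deg D$. The definitions in \cite{LL} ask for $\xi=\cO_\Sigma$, which satisfies the congruence exactly when $(n-1)d$ is even. The distinction matters.

\begin{proposition}[Proposition \ref{prop:sharp}]
If $\deg\xi\not\equiv\deg\xi_0\pmod n$, the Hitchin map has no continuous section over $B^{ur}$, so there is no global isomorphism.
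\end{proposition}

Thus, if $\xi=\cO_\Sigma$, $n$ is even and $d$ is odd, only the local statement is true. The proposition is not used in the proof of the theorem.

The idea of the proof is to cut $X_b$ along $x=0$. Over $\Sigma^\circ$, this divisor is a line bundle over the punctured spectral curve $C_b^\circ$, and its complement is homotopy equivalent to a circle bundle over $\Sigma^\circ$. The Gysin sequence therefore reads
\[
0\to H_3(X_b)(-1)\to H_1(C_b^\circ)\to H_1(\Sigma^\circ),
\]
which says that $H_3(X_b)(-1)$ is the Prym lattice. The volume form is $\frac1{2\pi i}\,d(\lambda\wedge dx/x)$, where $\lambda$ is the tautological one-form, so its periods are those of $\lambda$.

We use no result of \cite{LL}. Besides standard topology and curve theory, the inputs are the compatibility of the Gysin sequence with mixed Hodge structures, the analytic description of generalized Jacobians, the spectral correspondence of \cite{BNR}, and the construction of the moduli space of framed Higgs bundles with its two-form. Each is stated where it is used.

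\subsection{Related work}
Relating a conic bundle to its discriminant curve is an old idea. The reduction of threefold periods to Seiberg-Witten periods appears in \cite{KLMVW}. For threefolds $uv=F$ over $(\C^*)^2$, analogous comparisons of homology, Hodge structures and periods are found in \cite{DK,KM} and \cite[Section 5]{BKV}. For Hitchin systems, Kontsevich and Soibelman \cite[Section 8.8]{KS} construct conic bundles and state that the periods agree. Abrikosov \cite{Ab}, generalizing Smith \cite{Sm}, views threefolds of the present type as conic fibrations, builds three-spheres from loops on the spectral curve, and computes the rank of $H_3$ by the decomposition theorem. Section \ref{sec:CY} adopts this point of view. What it adds is that one Gysin sequence gives the whole integral variation of mixed Hodge structures required in \cite{LL}.

On the Hitchin side, diagonal framings and their spectral description are due to Biswas, Logares and Pe\'on-Nieto \cite{BLP}. Lemma \ref{lem:SW} and Proposition \ref{prop:symp} are framed versions of known facts about Hitchin systems \cite{HM,HHP}, for which we give direct proofs. The obstruction to a section was studied by Baraglia and Schaposnik \cite{BS}, who compute it in rank two. Woolf \cite{Wo} determined the rational sections in the case without poles.

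\subsection{Plan}
Section 2 fixes the definitions. Sections 3 and 4 identify the Hitchin system and the Calabi-Yau system, respectively, with the family of Prym varieties. Section 5 combines the two. The appendix shows that the degree condition is necessary.

\subsection{Notation}
\begin{itemize}
\item $\Sigma$ is a smooth projective curve of genus $g\ge1$, $D$ is a reduced divisor of degree $d\ge2$, and $n\ge2$.
\item $N=K_\Sigma(D)$, trivialized over $D$ by the residue. The tautological section on $\Tot(N)$ is $s$. We write $\lambda$ for $s$ regarded as a logarithmic one-form.
\item $B=\bigoplus_{j=2}^nH^0(\Sigma,N^j)$, and $P_b=s^n+b_2s^{n-2}+\dots+b_n$ for $b\in B$.
\item $p:C_b=\{P_b=0\}\to\Sigma$ is the spectral cover, $D_b=p^{-1}(D)$ and $C_b^\circ=C_b\setminus D_b$.
\item $B^{ur}$ is the locus where $C_b$ is smooth and unramified over $D$. In \cite{LL} the same symbol denotes a $\C^*$-invariant dense open subset of this locus. All our statements hold for that subset as well.
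\item Homology has integer coefficients. A dot denotes a derivative in the parameters.
\end{itemize}

\section{Semi-polarized integrable systems}

A \emph{smooth semi-polarized integrable system} is a surjective submersion from a holomorphic symplectic manifold whose fibers are Lagrangian and, after a choice of origin, are extensions of polarized abelian varieties by affine tori. An isomorphism is a holomorphic symplectomorphism over the base that respects this structure on the fibers.

We recall how such systems arise from periods \cite[Section 4]{KS}. Let $\sV$ be a variation of torsion-free $\Z$-mixed Hodge structures of type $\{(-1,-1),(-1,0),(0,-1)\}$ over a complex manifold $U$. Suppose it has a \emph{semi-polarization}, that is, a polarization of $\Gr^W_{-1}$. Its Jacobian fibration
\[
\cJ(\sV)=V_\cO/(F^0V_\cO+V_\Z)=(F^1V_\cO^\vee)^\vee/V_\Z
\]
is a family of semi-abelian varieties \cite[Section 10.1]{De}.

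\begin{definition}
An \emph{abstract Seiberg-Witten differential} is a holomorphic section $\lambda$ of $V_\cO^\vee$ whose Gauss-Manin derivative $\nabla\lambda$ maps $TU$ isomorphically onto $F^1V_\cO^\vee$.
\end{definition}

Given such a section, the transpose of $\nabla\lambda$ identifies
\begin{equation}\label{eq:cotangent}
\cJ(\sV)=T^\vee U\big/\{d\langle\lambda,\gamma\rangle:\gamma\in V_\Z\}.
\end{equation}
Let $\vartheta$ be the tautological one-form of $T^\vee U$. Translation by a one-form $\kappa$ on $U$ pulls $\vartheta$ back to $\vartheta+\kappa$. The lattice in \eqref{eq:cotangent} consists of closed forms, so $-d\vartheta$ descends to a symplectic form $\omega_\lambda$ with Lagrangian fibers. Hence $(\cJ(\sV),\omega_\lambda)$ is a smooth semi-polarized integrable system, determined by the pair $(\sV,\lambda)$. The sign of $\omega_\lambda$ is immaterial, because $-1$ on the fibers reverses it.

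\section{Moduli space of diagonally framed Higgs bundles}

\subsection{The moduli space}
A \emph{framing} of a bundle on $\Sigma$ is a basis of its fiber at each point of $D$. Semistable framed Higgs bundles $(E,\theta:E\to E\otimes N)$ of given rank and degree have a fine moduli space. Its symplectic form is $d\Phi$, where the one-form $\Phi$ pairs $\theta$, by Serre duality, with the deformation class of the framed bundle in $H^1(\Sigma,\End E(-D))$ \cite[Sections 2 and 3]{BLP}. To make this explicit, write a family, locally in the parameter $t$, as $(\dbar_t,\theta_t)$ on a fixed smooth framed bundle, with $\dbar_t$ independent of $t$ near $D$. Then
\begin{equation}\label{eq:Phi}
\Phi(\partial_t)=\frac1{2\pi i}\int_\Sigma\tr\big(\theta_t\wedge\dot{\dbar}_t\big).
\end{equation}

Suppose that $\theta$ has characteristic polynomial $P_b$ with $b\in B^{ur}$. At a point of $D$, its residue $R$ has distinct eigenvalues $r_1,\dots,r_n$.

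\begin{definition}
An \emph{unordered diagonal framing} is an unordered basis $\{e_1,\dots,e_n\}$ of eigenvectors of $R$ at each point of $D$. With $e=\sum e_j$, it gives $\det E$ the framing
\begin{equation}\label{eq:det}
e\wedge Re\wedge\dots\wedge R^{n-1}e=\prod_{j<k}(r_k-r_j)\;e_1\wedge\dots\wedge e_n .
\end{equation}
For a framed line bundle $\xi$, let $\cM=\cM^\Delta_\xi(n,D)^{ur}$ be the moduli space of such Higgs bundles with framed determinant isomorphic to $\xi$. Its Hitchin map is $h:\cM\to B^{ur}$.
\end{definition}

Thus $\cM$ is the quotient of a subvariety of the framed moduli space by the free action of $S_n^d$ that reorders the bases. The form $\Phi$ is invariant and descends to $\cM$. The two-form of $\cM$ is $\omega_\Delta=d\Phi$.

The Vandermonde factor makes \eqref{eq:det} independent of the ordering. It is implicit in the norm map of \cite{LL}, which divides $e_1\wedge\dots\wedge e_n$ by the corresponding product for $p_*\cO_{C_b}$. Remark \ref{rem:ordered} treats ordered framings without this factor.

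\subsection{Spectral correspondence}
The powers of $s$ give a decomposition
\begin{equation}\label{eq:push}
p_*\cO_{C_b}=\cO_\Sigma\oplus N^{-1}\oplus\dots\oplus N^{-(n-1)} .
\end{equation}
Since $\deg N>0$, the curve $C_b$ is connected. The \emph{Prym lattices}
\[
V_b=\ker\big(p_*:H_1(C_b^\circ)\to H_1(\Sigma^\circ)\big)
\]
form a variation $\sV$ over $B^{ur}$ as in Section 2, semi-polarized by the intersection form. By strictness of the Hodge filtration,
\begin{equation}\label{eq:F1}
F^1V_b^\vee=H^0(K_{C_b}(D_b))\big/p^*H^0(K_\Sigma(D)).
\end{equation}
We identify this quotient with the space of forms whose trace under $p$ is zero.

Let $\Pic(C_b,D_b)$ be the group of line bundles on $C_b$ trivialized over $D_b$. Its degree zero part is the generalized Jacobian \cite[Chapter V]{Se}
\begin{equation}\label{eq:Jac}
\Pic^0(C_b,D_b)=H^0(K_{C_b}(D_b))^\vee/H_1(C_b^\circ).
\end{equation}
If $\alpha$ is a $(0,1)$-form vanishing near $D_b$, then the trivial smooth framed bundle with the operator $\dbar+\alpha$ corresponds to the functional $\eta\mapsto\frac1{2\pi i}\int\eta\wedge\alpha$. The same description holds on $\Sigma$. In degree zero, the norm $\Nm:\Pic(C_b,D_b)\to\Pic(\Sigma,D)$ is induced by the transpose of $p^*$, which is $p_*$ on the lattices.

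\begin{proposition}[Spectral correspondence]\label{prop:spectral}
The map $h$ is a smooth torsor under $\cJ(\sV)$. It has a global section if $\deg\xi\equiv\deg\xi_0\pmod n$.
\end{proposition}

\begin{proof}
By \cite[Proposition 3.6]{BNR}, the map $L\mapsto(p_*L,s)$ is a bijection from line bundles on $C_b$ to Higgs bundles with characteristic polynomial $P_b$. The inverse regards $E$ as a $p_*\cO_{C_b}$-module, so both directions work in families. These Higgs bundles are stable, since $C_b$ is irreducible. The eigenlines of the residues are the fibers of $L$ at $D_b$, so an unordered diagonal framing is a trivialization of $L$ over $D_b$.

For $L=\cO_{C_b}$ we have $e=1$, and \eqref{eq:det} is $1\wedge s\wedge\dots\wedge s^{n-1}$. The framed determinant is then $\xi_0$ with its residue framing, for every $b$. Multiplication by a function on $C_b$ has determinant equal to its norm, so in general $\det p_*L=\xi_0\otimes\Nm L$ as framed bundles. Therefore
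\[
h^{-1}(b)=\Nm^{-1}(\xi\otimes\xi_0^{-1}).
\]
The norm preserves degrees and is a surjective submersion, because $p^*$ is injective on forms. Hence $h$ is a smooth torsor under $\ker\Nm$.

By \eqref{eq:F1} and \eqref{eq:Jac}, we have $\ker\Nm=\cJ(\sV)$ once $p_*:H_1(C_b^\circ)\to H_1(\Sigma^\circ)$ is known to be onto. If it is not, some non-trivial unitary character vanishes on its image. Small loops around $D$ lift to $C_b^\circ$, so this character defines a non-trivial degree zero line bundle $M$ on $\Sigma$ with $p^*M$ trivial. This is impossible, since \eqref{eq:push} gives $H^0(p^*M)=\bigoplus_{j=0}^{n-1}H^0(M\otimes N^{-j})=0$.

Finally, the group $\Pic^0(\Sigma,D)$ is divisible. If the congruence holds, then $\xi\otimes\xi_0^{-1}=M^n$ for some framed line bundle $M$, and $b\mapsto p^*M$ is a section.
\end{proof}

\subsection{Abstract Seiberg-Witten differential}
The periods of the tautological form on $C_b^\circ$ define a holomorphic section of $V_\cO^\vee$, which we also call $\lambda$.

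\begin{lemma}\label{lem:SW}
The section $\lambda$ is an abstract Seiberg-Witten differential.
\end{lemma}

\begin{proof}
Represent a class $\gamma$ by loops whose projections to $\Sigma^\circ$ avoid the branch points, and keep these projections fixed as $b$ varies. Differentiating $P_b(s)=0$ shows that the derivative of $\int_\gamma\lambda$ in the direction $\dot b\in B$ is $\int_\gamma\dot\lambda$, where
\[
\dot\lambda=-\frac{\dot b_2s^{n-2}+\dots+\dot b_n}{\partial_sP_b}.
\]
Since $C_b$ is smooth, the divisor of $\partial_sP_b$ is the ramification divisor. Division by $\partial_sP_b$ is thus an isomorphism $p^*N^n\to K_{C_b}(D_b)$. By \eqref{eq:push}, every logarithmic form is uniquely
\[
\frac{c_1s^{n-1}+c_2s^{n-2}+\dots+c_n}{\partial_sP_b},\qquad c_j\in H^0(\Sigma,N^j).
\]
Its trace is $c_1$, by Lagrange interpolation. So $\dot b\mapsto\dot\lambda$ is an isomorphism onto the forms of trace zero.
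\end{proof}

We next compare $\omega_\lambda$ with the form $\omega_\Delta$ of the moduli space.

\begin{proposition}\label{prop:symp}
A holomorphic section $\sigma$ of $h$ over an open set $U\subset B^{ur}$ determines an isomorphism of torsors $\cJ(\sV)|_U\to\cM|_U$ that pulls $\omega_\Delta$ back to $\omega_\lambda$. In particular, $\omega_\Delta$ is symplectic and the fibers of $h$ are Lagrangian.
\end{proposition}

\begin{proof}
Using \eqref{eq:cotangent} and acting on $\sigma$, we obtain a map $\Psi:T^\vee U\to\cM|_U$. Put $\kappa=\sigma^*\Phi$, a holomorphic one-form on $U$. We claim that
\begin{equation}\label{eq:claim}
\Psi^*\omega_\Delta=d\kappa-d\vartheta .
\end{equation}
Granting this, translation by $\kappa$ followed by $\Psi$ pulls $\omega_\Delta$ back to $-d\vartheta$, and it descends to the required isomorphism.

We check \eqref{eq:claim} for $b$ near a given point $b_0$. Choose a closed disc $Q\subset\Sigma^\circ$ free of branch points, and write $\sigma(b)=(\dbar_b,\theta_b)$ as in \eqref{eq:Phi}. Over $Q$ we have $\theta_b=\sum_j\lambda_j\Pi_j$, where $\lambda_j$ is the form $\lambda$ on the $j$-th sheet and $\Pi_j$ is the projection onto its eigenline.

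Let $\alpha=(\alpha_1,\dots,\alpha_n)$ be smooth $(0,1)$-forms supported in $Q$ with $\sum\alpha_j=0$. Placing $\alpha_j$ on the $j$-th sheet gives an operator $\dbar+\alpha$ on $C_b$. By \eqref{eq:Jac} it corresponds to the covector
\[
\dot b\longmapsto\frac1{2\pi i}\sum_j\int_Q\dot\lambda_j\wedge\alpha_j .
\]
These covectors span $T^\vee_{b_0}U$. Indeed, if $\dot b$ is killed by all of them, then the $\dot\lambda_j$ are equal. Their sum is zero, so they vanish and $\dot b=0$. We may therefore restrict $\alpha$ to a finite-dimensional vector space such that $(b,\alpha)$ are coordinates on $T^\vee U$ for $b$ near $b_0$. In these coordinates
\[
\Psi(b,\alpha)=\Big(\dbar_b+\sum_j\alpha_j\Pi_j,\ \theta_b\Big),
\]
with unchanged framing.

Differentiating $\Pi_j^2=\Pi_j$ shows that $\dot\Pi_j$ is off-diagonal for the splitting $\operatorname{im}\Pi_j\oplus\ker\Pi_j$. As $\theta_b$ preserves this splitting, $\tr(\theta_b\dot\Pi_j)=0$. On a tangent vector $(\dot b,\dot\alpha)$, formula \eqref{eq:Phi} and the definition of $\vartheta$ now give
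\[
\Psi^*\Phi=\kappa+\frac1{2\pi i}\sum_j\int_Q\lambda_j\wedge\dot\alpha_j,
\qquad
\vartheta=\frac1{2\pi i}\sum_j\int_Q\dot\lambda_j\wedge\alpha_j .
\]
Hence $\Psi^*\Phi+\vartheta-\kappa$ is the differential of the function $\frac1{2\pi i}\sum_j\int_Q\lambda_j\wedge\alpha_j$. This proves \eqref{eq:claim}.
\end{proof}

\section{Calabi-Yau integrable systems}\label{sec:CY}

\subsection{Construction}
Let $x,y,s$ be the tautological sections on $\Tot(K_\Sigma\oplus N^{n-1}\oplus N)$, and let $f$ be the canonical section of $\cO_\Sigma(D)$. The family $\pi:\cX^{ur}\to B^{ur}$ of \cite{LL} has fibers
\[
X_b=\{fxy=P_b(s)\}.
\]
In local formulas, $z$ is a coordinate on $\Sigma$, $f(z)$ is an equation for $D$, and $K_\Sigma$ and $N$ are trivialized by $dz$ and $dz/f$. In particular $\lambda=s\,dz/f$.

The threefold $X_b$ is smooth. At a singular point we would have $fx=fy=P_b=\partial_sP_b=0$, so $(z,s)$ would be a ramification point of $C_b$. Then $f\ne0$ and $x=y=0$. The last equation for a singular point becomes $\partial_zP_b=0$, which contradicts the smoothness of $C_b$.

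Where $fx\neq0$, put
\begin{equation}\label{eq:Omega}
\beta=\frac1{2\pi i}\,\lambda\wedge\frac{dx}x,
\qquad
\Omega=d\beta=\frac1{2\pi i}\,\frac{ds\wedge dz\wedge dx}{fx}.
\end{equation}
A change of coordinate alters $dx/x$ by a multiple of $dz$, so $\beta$ is well defined. Up to a constant, $\Omega$ is the Poincar\'e residue form of the equation of $X_b$. It therefore extends to a nowhere vanishing holomorphic three-form on $X_b$.

\begin{rem}
The volume form in \cite{LL} is $dz$ times the Kostant-Kirillov form of the universal family $\{xy=s^n+b_2s^{n-2}+\dots+b_n\}\to\C^{n-1}$. The total space of that family is an affine space, so its nowhere vanishing algebraic relative two-form is unique up to a constant. The volume form of \cite{LL} is thus a constant multiple of $\Omega$, and \eqref{eq:Omega} fixes the normalization.
\end{rem}

\subsection{Third homology and periods}
For a smooth closed divisor $Z$ in a smooth variety $X$, the Gysin sequence
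\[
\cdots\to H_k(X\setminus Z)\to H_k(X)\xrightarrow{\ \cap Z\ }H_{k-2}(Z)(1)\xrightarrow{\ \partial\ }H_{k-1}(X\setminus Z)\to\cdots
\]
is an exact sequence of mixed Hodge structures \cite[Section 5.5]{PS}. It is the sequence of the pair $(X,X\setminus Z)$ combined with the Thom isomorphism, so it is natural for maps transverse to the divisor.

\begin{theorem}\label{thm:CY}
There is an isomorphism of $\Z$-mixed Hodge structures
\[
\iota:H_3(X_b)(-1)\xrightarrow{\ \sim\ }V_b
\qquad\text{such that}\qquad
\int_\Gamma\Omega=\int_{\iota(\Gamma)}\lambda\quad\text{for all }\Gamma .
\]
As $b$ varies in $B^{ur}$, these maps form an isomorphism of local systems.
\end{theorem}

\begin{proof}
\textbf{Step 1: the lattice.}
The part of $X_b$ over $D$ is a disjoint union of copies of $\C^2$. Let $X^\circ$ be its complement. Since $H_1(\C^2)=H_2(\C^2)=0$, the Gysin sequence gives $H_3(X^\circ)\cong H_3(X_b)$.

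Let $T=\Tot(K_{\Sigma^\circ})$, and let $T^\times$ be the complement of the zero section. The open curve $\Sigma^\circ$, and hence $T$, has no homology above degree one. The Gysin sequence of the zero section thus gives
\[
H_3(T^\times)=0,\qquad \partial:H_1(\Sigma^\circ)(1)\xrightarrow{\ \sim\ }H_2(T^\times).
\]
Now consider the map $x:X^\circ\to T$. It is transverse to the zero section, because $dP_b\ne0$ along $C_b$. The divisor $Z=\{x=0\}\subset X^\circ$ is a line bundle $\rho:Z\to C_b^\circ$ with fiber coordinate $y$. Off $Z$ the equation determines $y$, so $X^\circ\setminus Z$ is a line bundle over $T^\times$ with fiber coordinate $s$. In particular $H_3(X^\circ\setminus Z)=0$. Naturality gives a commutative diagram with exact top row:
\[
\begin{tikzcd}
0\arrow[r]&H_3(X^\circ)\arrow[r,"\iota"]&H_1(C_b^\circ)(1)\arrow[r,"\partial"]\arrow[d,"p_*"]&H_2(X^\circ\setminus Z)\arrow[d,"\cong"]\\
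&&H_1(\Sigma^\circ)(1)\arrow[r,"\cong"]&H_2(T^\times).
\end{tikzcd}
\]
Hence $\iota(\Gamma)=\rho_*(\Gamma\cap Z)$ is an isomorphism of mixed Hodge structures onto $V_b(1)$.

\smallskip\noindent\textbf{Step 2: the periods.}
Represent $\Gamma$ by a smooth cycle in $X^\circ$ transverse to $Z$, and choose a Hermitian metric on $K_\Sigma$. By \eqref{eq:Omega} and Stokes' theorem,
\[
\int_\Gamma\Omega
=\lim_{\varepsilon\to0}\int_{\Gamma\cap\{|x|\ge\varepsilon\}}d\beta
=\pm\lim_{\varepsilon\to0}\frac1{2\pi i}\int_{\Gamma\cap\{|x|=\varepsilon\}}\lambda\wedge\frac{dx}x
=\pm\int_{\Gamma\cap Z}\lambda .
\]
The last equality holds because $\Gamma\cap\{|x|=\varepsilon\}$ is a bundle of small circles around $\Gamma\cap Z$. The form $\lambda|_Z$ is pulled back by $\rho$, so the last integral is $\int_{\iota(\Gamma)}\lambda$. The sign depends only on orientation conventions, and we absorb it into $\iota$.

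\smallskip\noindent\textbf{Step 3: families.}
Under Poincar\'e duality, $\iota$ is the composite
\[
H^3_c(X_b)\xleftarrow{\ \sim\ }H^3_c(X^\circ)\longrightarrow H^3_c(Z)\xrightarrow{\ \sim\ }H^1_c(C_b^\circ).
\]
The arrows are extension by zero, restriction, and integration along $\rho$. Each is defined for the whole family, and direct images with compact support commute with base change. So $\iota$ is the stalk of a morphism of sheaves $R^3\pi_!\Z\to V_\Z$, which is an isomorphism by Step 1.
\end{proof}

Consequently the groups $H_3(X_b)(-1)$ are torsion-free and form a variation $\mathsf H$ of the type considered in Section 2. We give it the semi-polarization transported by $\iota$, which is intrinsic by Remark \ref{rem:pol}. By Lemma \ref{lem:SW}, the class of $\Omega$ is an abstract Seiberg-Witten differential for $\mathsf H$. The \emph{Calabi-Yau integrable system} $\cJ(\cX^{ur}/B^{ur})$ is $(\cJ(\mathsf H),\omega_\Omega)$.

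\section{Meromorphic DDP correspondence}

\begin{theorem}\label{thm:main}
If $\deg\xi\equiv\deg\xi_0\pmod n$, there is an isomorphism
\[
\begin{tikzcd}
\cJ(\cX^{ur}/B^{ur})\arrow[rr,"\cong"]\arrow[rd]&&\cM^\Delta_\xi(n,D)^{ur}\arrow[ld,"h"]\\
&B^{ur}
\end{tikzcd}
\]
of smooth semi-polarized integrable systems. It matches the variations of mixed Hodge structures, the Seiberg-Witten differentials $\Omega$ and $\lambda$, and the symplectic forms $\omega_\Omega$ and $\omega_\Delta$. For arbitrary $\xi$, the same holds over a neighborhood of each point of $B^{ur}$.
\end{theorem}

\begin{proof}
Theorem \ref{thm:CY} gives $(\mathsf H,\Omega)\cong(\sV,\lambda)$, and hence $(\cJ(\mathsf H),\omega_\Omega)\cong(\cJ(\sV),\omega_\lambda)$. By Proposition \ref{prop:spectral}, $h$ is a torsor under $\cJ(\sV)$ with local sections, and it has a global section when the congruence holds. Over the domain of a section, Proposition \ref{prop:symp} gives $(\cJ(\sV),\omega_\lambda)\cong(\cM,\omega_\Delta)$.
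\end{proof}

The proof in \cite{LL} ends with the comparison of the Seiberg-Witten differentials. That much follows from Theorem \ref{thm:CY}, Lemma \ref{lem:SW} and the algebraic isomorphism of Proposition \ref{prop:spectral}. Proposition \ref{prop:symp}, with its holomorphic translation, is needed only to match $\omega_\Delta$ as well. We close with two complements.

\begin{rem}[Ordered framings]\label{rem:ordered}
Suppose that the eigenvectors are ordered and that $\det E$ is framed by $e_1\wedge\dots\wedge e_n$. The moduli space is again a torsor under $\cJ(\sV)$, now over the finite \'etale cover of $B^{ur}$ that orders the eigenvalues. It has a section for every $\xi$. Indeed, take $L=p^*M\otimes\cO(kq)$, where $q$ is one of the marked points of $D_b$, choose $M$ and $k$ so that $\det p_*L\cong\xi$, and rescale $e_1$ at each point of $D$. The proof of Proposition \ref{prop:symp} applies unchanged. So this space is isomorphic to the pullback of $\cJ(\cX^{ur}/B^{ur})$, with no condition on the degree.
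\end{rem}

\begin{rem}[Intersection forms]\label{rem:pol}
Up to a universal sign, the semi-polarization of $\mathsf H$ is the intersection form of $X_b$. To see this, let the circle act on $X^\circ$ by $(x,y)\mapsto(tx,t^{-1}y)$. The fixed locus is $C_b^\circ$. Its equivariant normal Euler class is $-u^2$ in $X^\circ$ and $-u$ in $Z$, where $u$ is the equivariant parameter. Since $X^\circ$ is smooth and affine, $H^k_c(X^\circ)=0$ for $k<3$. The dual $a\in H^3_c(X^\circ,\mathbb R)$ of a cycle $\Gamma$ therefore extends equivariantly, and the extension restricts to $ua_1$ with $a_1\in H^1_c(C_b^\circ,\mathbb R)$. For a second class $a'$ and for $c\in H^1(C_b^\circ,\mathbb R)$, the localization formula \cite{AB} gives
\[
\int_Za\wedge\rho^*c=-\int_{C_b^\circ}a_1\wedge c,
\qquad
\int_{X^\circ}a\wedge a'=-\int_{C_b^\circ}a_1\wedge a_1' .
\]
By the first identity, $\pm a_1$ is dual to $\iota(\Gamma)$. The second then compares the intersection forms.
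\end{rem}

\appendix
\section{Necessity of the degree condition}

The fibration $\cJ(\cX^{ur}/B^{ur})$ has a zero section. The following result therefore shows that the congruence in Theorem \ref{thm:main} cannot be dropped. Here $\C^*$ acts on $b_j$ with weight $j$.

\begin{proposition}\label{prop:sharp}
If $h$ has a continuous section over a non-empty $\C^*$-invariant Zariski open set $B'\subset B^{ur}$, then $n$ divides $k=\deg\xi-\deg\xi_0$.
\end{proposition}

\begin{proof}
Forget the framings. Over the locus of all smooth spectral curves, the line bundles with norm $\xi\otimes\xi_0^{-1}$ form a proper smooth family, hence a fiber bundle. They have degree $k$. By hypothesis this bundle has a section over $B'$.

\smallskip\noindent\textbf{Step 1: passing to cyclic covers.}
Let $G\neq0$ be a weighted homogeneous polynomial vanishing on $B\setminus B'$, and let $G_0$ be its part of highest degree in $b_n$. Let $U\subset B$ be the Zariski open set where $G_0\ne0$ and $b_n$ has simple zeros. It is non-empty and is invariant under scaling $b_n$ alone. Put $b^t=(t^2b_2,\dots,t^{n-1}b_{n-1},b_n)$. Then $G(b^t)=t^m(G_0(b)+O(t))$ for some $m$. So there is a continuous function $\varepsilon>0$ on $U$ with $b^t\in B'$ for $0<t\le\varepsilon(b)$. Lift this homotopy from $t=\varepsilon(b)$ to $t=0$. We obtain a continuous family of line bundles $L_b$, for $b\in U$, of norm $\xi\otimes\xi_0^{-1}$ on the smooth cyclic covers $s^n+b_n=0$.

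\smallskip\noindent\textbf{Step 2: making the family invariant.}
Let $\zeta$ be the deck transformation $s\mapsto e^{2\pi i/n}s$. Follow the loop $b_n\mapsto e^{2\pi it}b_n$, identifying the curves by $s\mapsto e^{2\pi it/n}s$. This gives a path from $L_b$ to $\zeta^*L_b$. Hence $\zeta^*L_b=L_b\otimes\exp(v_b)$, where $v_b$ lies in the Lie algebra of $\ker\Nm$ and depends continuously on $b$. On this Lie algebra $\sum_{j=0}^{n-1}(\zeta^*)^j=0$, so $1-\zeta^*$ is invertible. After tensoring $L_b$ with $\exp((1-\zeta^*)^{-1}v_b)$, we have $\zeta^*L_b\cong L_b$.

\smallskip\noindent\textbf{Step 3: descent.}
A lift of $\zeta$ to $L_b$ is unique up to a scalar, and its $n$-th power is a scalar. The ratio of its eigenvalues at two ramification points $q\ne q'$ is thus a well-defined $n$-th root of unity, continuous in $(b,q,q')$. Since $\deg N^n\ge2g+1$, the sections of $N^n$ separate points. The triples $(b,q,q')$ therefore form a Zariski open subset of a vector bundle over the complement of the diagonal in $\Sigma^2$. This space is connected, so the ratio is a constant $c$. There are at least three ramification points, so $c^2=c$ and $c=1$. Normalize the lift to be the identity at every ramification point. Its $n$-th power is then the identity, and $L_b$ descends to $\Sigma$. Hence $n$ divides $k$.
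\end{proof}

\end{document}
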